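\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CI}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\la}{\lambda}

\begin{document}

\title[Representability via triangular matrices]
{Representability of relatively free affine algebras via triangular matrices}
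\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemer proved that relatively free affine PI-algebras over an infinite field are
representable, and Belov extended this to all commutative Noetherian base rings.
We give a short proof of the general theorem, which treats all base rings at
once and does not assume the solution of Specht's problem.

We evaluate a T-ideal on generic block triangular matrices. Substitutions by
commutators multiply the corner block by scalars, and these scalars generate a
ring over which the corner is a finite module. The Artin--Rees lemma and an
induction on the block sizes then yield the representation.

The appendix deduces the ascending chain condition on T-ideals from the same
argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is a short, complete proof of Theorem~\ref{main}: a
relatively free affine PI-algebra over a commutative Noetherian ring embeds in
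an algebra which is a finite module over a commutative Noetherian ring.

By Shirshov's theorem, generic matrices generate a finite algebra once some of
their characteristic values are adjoined. The difficulty is that a T-ideal need
not be stable under multiplication by these values, so it may grow when they are
adjoined. We deal with this one corner block at a time. The proof has the
following ingredients.

\begin{itemize}
\item The only test algebras are generic block triangular matrices. Their block
sizes are the parameter of the induction (\S\ref{types}).

\item If $b$ has scalar diagonal blocks, the substitution $x\mapsto x+[x,b]$
multiplies the corner by a scalar. Such scalars generate a ring $P$ over which
the characteristic values are integral (\S\ref{absorb}).

\item When the blocks have different sizes, we need substitutions involving
idempotents and inverses which are absent from the free algebra. We obtain their
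effect by running a linear recurrence backwards (\S\ref{generic}).

\item The Artin--Rees lemma then shows that the corner values of a T-ideal absorb
$P$, up to an error which is detected by smaller block sizes (\S\ref{degenerate}).
\end{itemize}

Throughout, $C$ is a commutative Noetherian ring, $F=C\{x_1,\dots,x_\ell\}$ is
the free associative algebra with $1$, and $F_+$ is the ideal generated by the
$x_h$. An algebra is \textbf{affine} if it is finitely generated, and
\textbf{finite} if it is finitely generated as a module. A \textbf{PI-algebra}
satisfies a \textbf{monic} identity, i.e., one having a coefficient $\pm1$.
A \textbf{T-ideal} is an ideal $\CI$ of $F$ which is stable under all substitutions
$x_h\mapsto f_h\in F_+$, and $F/\CI$ is then called \textbf{relatively free}.

This covers the usual notion for algebras with $1$. It also covers algebras
without $1$, since $F_+/\CI\subseteq F/\CI$, and an identity of $F_+/\CI$ becomes one of
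$F/\CI$ when its variables are replaced by commutators.

\subsection{Representability}

We use the terminology of \cite{KRV}. An algebra over a field is
\textbf{representable} if it embeds in $\M_n(K)$ for some extension field $K$. A
$C$-algebra is \textbf{weakly representable} if it embeds in an algebra which is
finite over a commutative Noetherian $C$-algebra. We prove:

\begin{thm}\label{field}
If $C$ is a field, then every relatively free affine PI-algebra over $C$ is
representable.
\end{thm}

\begin{thm}\label{main}
For any commutative Noetherian ring $C$, every relatively free affine PI-algebra
over $C$ is weakly representable. In fact it embeds in an algebra which is finite
over an affine commutative $C$-algebra.
\end{thm}

For infinite fields these results are due to Kemer \cite{Kem1,Kem2}; see
\cite{ABK,BKR} for expositions. The general case is due to Belov \cite{B}.
Kanel-Belov, Rowen and Vishne \cite{KRV} gave another proof, which starts from the
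solution of Specht's problem for affine algebras \cite{B,BRV} and uses full quivers
and the hiking of polynomials.

\subsection{Overview of the proof of Theorem~\ref{main}}

We look for a homomorphism $\gamma$ from $F$ to a finite algebra over a larger base
ring, such that $\gamma(u)$ lies in the span of $\gamma(\CI)$ only when $u\in\CI$.
We construct $\gamma$ modulo the identities of larger and larger triangular
algebras (Proposition~\ref{induction}). The inductive step is supplied by the
Absorption Theorem (Theorem~\ref{absthm}). The induction can stop because $\CI$
contains the identities of some generic matrix algebra (Lemma~\ref{start}).
Theorem~\ref{field} is deduced at the end.

\section{Preliminaries to the proof of Theorems~\ref{field} and~\ref{main}}

\subsection{Triangular types}\label{types}

A \textbf{type} is a nonempty sequence $\tau=(n_0,\dots,n_j)$ of positive
integers; its \textbf{length} is $j+1$. For a commutative $C$-algebra $D$, let
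$U_\tau(D)$ be the algebra of block upper triangular matrices with diagonal blocks of
sizes $n_0,\dots,n_j$. The block in position $(0,j)$ is the \textbf{corner}.

Let $X_1,\dots,X_\ell\in U_\tau(O)$ be generic, where $O$ is the polynomial ring over $C$ in their
entries. Define $\rho=\rho_\tau\colon F\to U_\tau(O)$ by $x_h\mapsto X_h$, and put
$K_\tau=\ker\rho_\tau$. This T-ideal consists of the polynomials which vanish on
$U_\tau(D)$ for all $D$. We write $K_n$ for $K_{(n)}$, and note that
$K_n\subseteq K_m$ when $m\le n$.

To compare two types, take the largest integer which occurs in them with different
multiplicities; the type in which it occurs less often is the smaller one.
Rearrangements of the same sequence are ordered lexicographically. This is a
well-ordering. A type decreases when we delete an entry, or replace an entry by any
finite number of smaller entries. Only finitely many types of a given length are
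smaller than $\tau$.

\subsection{Review of the classical results}\label{classical}

Besides standard commutative algebra and the lifting of matrix units modulo a
nilpotent ideal, we use the following facts.

\begin{itemize}
\item[(A)] (Amitsur--Levitzki, Posner; see \cite{Row}.) The standard polynomial
$S_{2n}$ is an identity of $\M_n(D)$ for commutative $D$. A prime ring with a monic
identity of degree $\le2n$ embeds in $\M_m(K)$ for some field $K$ and some $m\le n$.

\item[(B)] (Braun \cite{Br}, extending Razmyslov and Kemer.) The nilradical of an affine
PI-algebra over a commutative Noetherian ring is nilpotent.

\item[(C)] (Shirshov; see \cite{BKR,Row}.) An affine $D$-algebra with a monic multilinear
identity of degree $d$ is finite over $D$, provided that all words of length $\le d$ in
its generators are integral over $D$.

\item[(D)] (Lewin \cite{Lew}; see also \cite{GZ}.) Over a field,
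$K_{(n,\dots,n)}=K_n^{\,e}$, where $e$ is the length of the type. In particular
$K_{ne}\subseteq K_n^{\,e}$.

\item[(E)] (Razmyslov, Amitsur; see \cite[\S1.4]{Row}.) For each $m$ there is a
multilinear polynomial $q_m$ over $\Z$, alternating in its first $m^2$ variables,
which takes scalar values on $\M_m(D)$ for all commutative $D$ and is not an identity
of $\M_m(K)$ for any field $K$. We take $q_1(y)=y$.
\end{itemize}

By alternation, $q_m$ vanishes on matrices of size $<m$. Also, left multiplication by
$a$ on $\M_m(D)$ has determinant $\det(a)^m$, so
\begin{equation}\label{det}
q_m(ay_1,\dots,ay_{m^2},y_{m^2+1},\dots)=\det(a)^m\,q_m(y_1,y_2,\dots)
\quad\text{in }\M_m(D).
\end{equation}

\subsection{Two reductions to triangular matrices}

The first lemma is well known over a field.

\begin{lem}\label{start}
If $F/\CI$ is a PI-algebra, then $K_m\subseteq\CI$ for some $m$.
\end{lem}

\begin{proof}
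Write $K_n(D)$ for the ideal $K_n$ formed over the base ring $D$, and put
$\fr_n=K_n(\Z)$. We claim that for all $n,k\ge1$ and every domain $D$,
\begin{equation}\label{domain}
K_m(D)\subseteq \fr_n^kD\{x\}\qquad\text{for large }m.
\end{equation}
By flat base change we may assume that $D=\mathbb F_p$ or $D=\Z$. In the first case,
$K_n(D)$ is nilpotent modulo $\fr_n^kD\{x\}$ by (A) and (B), and we apply~(D).

In the second case it suffices, by (D) over $\mathbb Q$, to show that
$\Z\{x\}/\fr_n^k$ is torsion free. We argue as in \cite{BD}. The graded ring
$G=\Z\{x\}/\fr_n$ is free over $\Z$. The standard resolution
\[0\to (G\otimes\Z\{x\})^\ell\to G\otimes\Z\{x\}\to G\to0\]
therefore shows that $\fr_n$ is a projective right $\Z\{x\}$-module. Hence
$\fr_n^{i+1}/\fr_n^{i+2}=\fr_n\otimes_{\Z\{x\}}(\fr_n^i/\fr_n^{i+1})$ is torsion free,
by induction on $i$. This proves \eqref{domain}.

By (A) and (B) there is $k$ such that $\fr_n^kF\subseteq\CI$ for all large $n$. Choose
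ideals $C=\fc_0\supset\dots\supset\fc_s=0$ such that $\fc_i/\fc_{i+1}\cong C/\fp_i$ is
generated by an element $c_i$, with $\fp_i$ prime. We show by descending induction on $i$
that $K_m\cap\fc_iF\subseteq\CI$ for large $m$.

Take $n$ such that $K_n\cap\fc_{i+1}F\subseteq\CI$ and $\fr_n^kF\subseteq\CI$. Take
$m\ge n$ satisfying \eqref{domain} for $D=C/\fp_i$. If $u\in K_m\cap\fc_iF$, then
$u\equiv c_iv\pmod{\fc_{i+1}F}$, where $v$ reduces to an element of $K_m(C/\fp_i)$.
So we may choose $v\in\fr_n^kF\subseteq\CI\cap K_n$. Then
$u-c_iv\in K_n\cap\fc_{i+1}F\subseteq\CI$, and hence $u\in\CI$.
\end{proof}

The second lemma concerns expansion along paths. Let $B$ be a $C$-algebra with a unital
homomorphism $\iota\colon\prod_a\M_{m_a}(D_a)\to B$, where the product is finite and the
$D_a$ are commutative $C$-algebras. Let $\epsilon_a\in B$ be the image of the identity of
the $a$-th factor. Given $u\in F$ and elements $b_h=\iota(s_h)+r_h$ of $B$, multiply out
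$u(b_1,\dots,b_\ell)$, writing $r_h=\sum\epsilon_ar_h\epsilon_{a'}$. Let
$u_{a_0\dots a_k}$ be the sum of the terms having exactly $k$ factors $r_h$, in the
successive positions $(a_0,a_1),\dots,(a_{k-1},a_k)$. (For $k=0$ this is
$\epsilon_{a_0}u(\iota(s))$.) Thus $u(b)=\sum u_{a_0\dots a_k}$.

\begin{lem}\label{paths}
If $u\in K_{(m_{a_0},\dots,m_{a_k})}$, then $u_{a_0\dots a_k}=0$.
\end{lem}

\begin{proof}
Fix $h_1,\dots,h_k$, and let $s^a$ denote the $a$-th component of $s$. Consider the tensor
\[\sum c_v\,v_0(s^{a_0})\otimes\dots\otimes v_k(s^{a_k})\ \in\
\M_{m_{a_0}}(D_{a_0})\otimes_C\dots\otimes_C\M_{m_{a_k}}(D_{a_k}).\]
The sum runs over the monomials $c_vv$ of $u$ and the factorizations
$v=v_0x_{h_1}v_1\cdots x_{h_k}v_k$. The element $u_{a_0\dots a_k}$ is a sum of images of
these tensors under $C$-linear maps, so it suffices to show that they vanish.

Evaluate $u$ on block bidiagonal matrices with diagonal blocks
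$s_h^{a_0},\dots,s_h^{a_k}$ and generic superdiagonal blocks, over a polynomial ring
over $D_{a_0}\otimes\dots\otimes D_{a_k}$. The result is $0$, and the entries of our
tensors are the coefficients of the polynomials in its corner.
\end{proof}

\subsection{Comparison with earlier methods}

Starting from Lewin's theorem, and adjoining characteristic values in order to apply
Shirshov's theorem, are both parts of Kemer's method. The adjunction goes back to
Razmyslov and Schelter, and \eqref{det} is the familiar device of Razmyslov and Amitsur;
see \cite{BKR}. The use of polynomial substitutions to make a T-ideal into a module is
prominent in the work of Grishin, Shchigolev and Belov; see~\cite{B}.

The closest arguments are those of \cite{B,BRV,KRV}. In \cite{BRV,KRV} one hikes a
polynomial, inserting commutators with central polynomials among other things, until it
absorbs characteristic coefficients. Our commutator substitutions are of the same kind,
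and our ordering of types resembles their ordering of degree vectors.

The difference is that we absorb only the subring $P$, which the substitutions produce
directly. Thus we never have to isolate homogeneous components or classify Frobenius
gluing. Moreover, our Noetherian induction takes place among the submodules of one finite
module, so it does not require a chain condition on T-ideals. We make no use of Kemer
polynomials, Zariski closures, full quivers or quasi-linearization.

\section{The Absorption Theorem}\label{absorb}

Fix a type $\tau=(n_0,\dots,n_j)$, and put
\[L_k=\bigcap\{K_\sigma:\ \sigma<\tau,\ \sigma\text{ has length}\le k\}.\]
(An empty intersection is $F$.) The $L_k$ form a descending chain of T-ideals. We always
assume $k\ge j$, so that all proper subsequences of $\tau$ occur among the~$\sigma$.

\subsection{Substitutions acting on the corner}

An element $b\in U_\tau(D)$ has \textbf{scalar diagonal} $(b_0,\dots,b_j)$ if its
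$i$-th diagonal block is the scalar $b_i\in D$ for each $i$.

\begin{lem}\label{scale}
Let $u\in L_k$ and $g=(g_1,\dots,g_\ell)\in U_\tau(D)^\ell$. Then $u(g)$ is zero outside
the corner. Suppose that $b^\nu,\hat b^\nu\in U_\tau(D)$ are finitely many elements with
scalar diagonals, and that $\sum_\nu b^\nu_i\hat b^\nu_i=1$ for all $i$. Put
$H_h=g_h+\sum_\nu b^\nu[g_h,\hat b^\nu]$. Then
\[u(H)=\psi_1\cdots\psi_j\,u(g),\qquad\text{where }
\psi_i=\sum_\nu b^\nu_{i-1}\hat b^\nu_i .\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{paths}, with $s_h$ the block diagonal part of $g_h$. Only the path
$0,1,\dots,j$ survives. So $u(g)$ lies in the corner, depends only on the diagonal and
superdiagonal blocks of $g$, and is linear in the tuple of $(i-1,i)$ blocks for each~$i$.

The tuples $H$ and $g$ have the same diagonal blocks. Omitting the index $h$, we have
\[H_{i-1,i}=\psi_i\,g_{i-1,i}+g_{i-1,i-1}t_i-t_i\,g_{ii},\qquad
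t_i=\sum_\nu b^\nu_{i-1}\,(\hat b^\nu)_{i-1,i}.\]
Let $t$ be the superdiagonal matrix with blocks $t_i$. Then $(1+t)H(1+t)^{-1}$ has the
diagonal blocks of $g$ and the superdiagonal blocks $\psi_ig_{i-1,i}$. Since conjugation by
$1+t$ fixes the corner matrices, the formula follows.
\end{proof}

\begin{exmpl}
Let $\tau=(1,1,1)$ and $b\in F$, and let $\rho(b)$ have diagonal $(b_0,b_1,b_2)$. For $u\in L_k$, the
substitution $x_h\mapsto x_h+[x_h,b]$ multiplies $\rho(u)$ by
$(1+b_1-b_0)(1+b_2-b_1)$. In this way we reach the middle block, which is not accessible by
left or right multiplication. For $\tau=(2,1,1)$ we would like to do the same after
cutting off the first block of $\rho(b)$ by an idempotent. That is the task of
\S\ref{generic}.
\end{exmpl}

\subsection{Characteristic values}

Define $\varphi_0=1+\la$ and $\varphi_{t+1}=1+\la\varphi_0\cdots\varphi_t$ in $\Z[\la]$.
These polynomials are monic, nonconstant and pairwise comaximal, and $\varphi_t(0)=1$.

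\begin{lem}\label{integral}
Any elements $a_1,\dots,a_n$ of a commutative ring are integral over the subring
generated by the products $\prod_i\varphi_t(a_i)$, $0\le t\le n$.
\end{lem}

\begin{proof}
We may take the $a_i$ to be indeterminates over $\Z$. It suffices to show that a valuation
ring $V$ of $\mathbb Q(a_1,\dots,a_n)$ which contains the products contains all $a_i$. If
$a_i\in V$, then $\varphi_t(a_i)$ is a nonunit for at most one $t$. So for some $t$,
$\varphi_t(a_i)$ is a unit whenever $a_i\in V$. For the remaining $i$ it has negative
valuation. As the product lies in $V$, no $i$ remains.
\end{proof}

Let $Y=(Y_1,\dots,Y_\ell)$ be generic $m\times m$ matrices. Let $Z_m^0$ be the
$C$-algebra generated by the elements $\det(\varphi_t(v(Y)))^m$, where $0\le t\le m$ and $v$
is a word of length $\le2m$. Applying Lemma~\ref{integral} to the eigenvalues of $v(Y)$ in a
splitting ring, we see that $v(Y)$ is integral over $Z^0_m$. So $Z_m^0\{Y\}$ is finite
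over $Z_m^0$, by (A) and~(C).

Let $Z_m$ be obtained from $Z_m^0$ by adjoining the scalars $f(Y)$, where $f$ runs over the
values of $q_m$ on $F$. Since $Z_m\subseteq Z_m^0\{Y\}$, finitely many of these suffice.
Thus $Z_m$ is affine, and $Z_m\{Y\}$ is finite over it.

\begin{notation}
Put $Z=\prod Z_m$, the product over the distinct entries $m$ of $\tau$. For $b\in Z$, let
$b_i\in O$ be the $n_i$-component of $b$, evaluated at the $i$-th diagonal blocks of the $X_h$.
\begin{itemize}
\item $\CC\subseteq O$ is the affine $C$-algebra generated by all the $b_i$.
\item $\Lambda\subseteq U_\tau(O)$ is the $\CC$-algebra generated by $\rho(F)$ and the block
idempotents $e_0,\dots,e_j$. It is triangular, its diagonal parts $e_i\Lambda e_i$ are finite, and its
remaining generators are finite in number. So $\Lambda$ is finite over $\CC$.
\item $M=e_0\Lambda e_j$. This is a direct summand of the $\CC$-module $\Lambda$, and
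$\rho(L_k)\subseteq M$.
\item $\fd_i$ is the ideal of $\CC$ generated by the $i$-th diagonal blocks of the $\rho(f)$,
where $f$ runs over the values of $q_{n_i}$ on $F$. (These blocks are scalars.)
\item For $\psi=\sum b\otimes\hat b\in Z\otimes_CZ$, put $\psi_i=\sum b_{i-1}\hat b_i$.
We call $\psi$ \textbf{normalized} if $\sum b\hat b=1$.
\item $P\subseteq\CC$ is the $C$-span of the elements
\begin{equation}\label{gen}
a_0\psi_1\cdots\psi_j\qquad(a\in Z,\ \psi\text{ normalized}).
\end{equation}
These are closed under multiplication, so $P$ is a subalgebra.
\end{itemize}
\end{notation}

For $b\in Z$, the tensor $\varphi_t(1\otimes b-b\otimes1)$ is normalized. Hence $P$ contains
the ring
\[\Sigma(b)=\Z\Big[\,b_0,\ \prod_{i=1}^j\varphi_t(b_i-b_{i-1})\ \ (0\le t\le j)\Big].\]
By Lemma~\ref{integral}, all of $b_0,\dots,b_j$ are integral over $\Sigma(b)$. Therefore
$\CC$, $\Lambda$ and $M$ are finite over $P$, and $P$ is affine by the Artin--Tate lemma. We fix
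generators $p_1,\dots,p_r$ of $P$ of the form \eqref{gen}, and write
$p^\alpha=\prod p_s^{\alpha_s}$ for $\alpha\in\N^r$.

\subsection{Statement of the Absorption Theorem}

\begin{defn}
A \textbf{representation} is a homomorphism $\beta\colon F\to B$, where $B$ is finite over a
specified affine commutative $C$-algebra $C_\beta$. We write $\langle\beta(V)\rangle$ for the
$C_\beta$-span of $\beta(V)$.
\end{defn}

We may always replace $C_\beta$ by a polynomial ring $C'$ over $C$ which maps onto it. A prime
then denotes $-\otimes_CC'$, and maps are extended $C'$-linearly. Since $C'$ is free over $C$, this
operation commutes with kernels and intersections. An ideal of an affine commutative $C'$-algebra
is \textbf{cofinite} if the quotient is finite over $C'$. A product of cofinite ideals is cofinite.

Given a T-ideal $\CI$, put
\[J_k=\CI\cap L_k,\qquad N_k=P\rho(J_k)\subseteq M.\]

\begin{thm}[Absorption Theorem]\label{absthm}
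For every $k_0\ge j$ there is $k\ge k_0$ with the following properties.
\begin{enumerate}
\item[(i)] $N_k\subseteq\rho(\CI_0\cap L_{k_0})$ for some finitely generated T-ideal
$\CI_0\subseteq\CI$.
\item[(ii)] For every representation $\beta$ over a polynomial ring $C'$, there is a cofinite ideal
$\fq$ of $P'$ such that
\[N_k'\cap\fq M'\subseteq\rho(J_{k_0}'\cap\ker\beta).\]
\end{enumerate}
\end{thm}

Part (i) says that multiples of corner values of $\CI$ by $P$ are again corner values of $\CI$.
Part (ii) says that small values come from small polynomials. The finite generation of $\CI_0$ is
needed only in the appendix.

\section{The Generic Absorption Theorem}\label{generic}

In this section we prove a more technical version of Theorem~\ref{absthm}, which holds up to a
denominator. The following notion keeps track of part (ii).

\begin{defn}
A family $(f_\alpha)_{\alpha\in\N^r}$ in $F$ is \textbf{recurrent} if, for every representation
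$\beta$, the shifts of the function $\alpha\mapsto\beta(f_\alpha)$ span a finite $C_\beta$-module.
Equivalently, for each $s$ this function is killed by $\chi_s(S_s)$, where $S_s$ is the shift
in $\alpha_s$ and $\chi_s\in C_\beta[\la]$ is monic.
\end{defn}

Constant families are recurrent, as are the families $(f^{\alpha_s})$ for $f\in F$. Sums and
pointwise products of recurrent families are recurrent.

\begin{thm}[Generic Absorption Theorem]\label{genthm}
Let $W$ be a proper $\CC$-submodule of $M$ such that no associated prime of $M/W$ contains any
of the $\fd_i$. Then there is $c\in P$, not nilpotent on $M/W$, with the following property.
For each $u\in L_k$ there are an exponent $e$ and a recurrent family $(f_\alpha)$ in the T-ideal
generated by $u$, such that
\[c^e\,p^\alpha\rho(u)\equiv\rho(f_\alpha)\pmod W\qquad\text{for all }\alpha\in\N^r.\]
The same then holds for every larger $e$.
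\end{thm}

The last assertion follows from the rest, since $c$ is a polynomial in the $p_s$ and recurrence is
preserved by shifts. The proof of the rest has a preliminary step and three stages. Let
$m_1>\dots>m_d$ be the distinct entries of $\tau$.

\subsection{Preliminary step: separating the block sizes}

The sums of values of $q_m$ on $F$ give a subset of $Z_m$ which is closed under subtraction
and multiplication. (A scalar can be absorbed into the first argument of $q_m$.) So by prime
avoidance we can choose, for each $\kappa$, a sum $z_\kappa\in F$ of values of $q_{m_\kappa}$ with
the following property: whenever $n_i=m_\kappa$, the $i$-th diagonal block $\zeta_i\in\CC$ of
$\rho(z_\kappa)$ lies in no associated prime of $M/W$. Put $\zeta=\prod_i\zeta_i$. Then
\[M/W\subseteq\overline M:=(M/W)[\zeta^{-1}].\]

We define $w_\kappa,\theta_\kappa\in\Lambda[\zeta^{-1}]$ successively. Put
\[w_\kappa=\Big(1-\sum_{\kappa'<\kappa}w_{\kappa'}\theta_{\kappa'}\Big)\rho(z_\kappa).\]
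By induction, the first factor has scalar diagonal, equal to $0$ on the blocks of size
$>m_\kappa$ and to $1$ on the others. Also $z_\kappa$ vanishes on the blocks of size $<m_\kappa$.
So $w_\kappa$ has scalar diagonal, equal to $\zeta_i$ if $n_i=m_\kappa$ and to $0$ otherwise.
It follows that
\[w_\kappa^{j+1}\pi_\kappa(w_\kappa)=0,\qquad\text{where }
\pi_\kappa=\prod_{n_i=m_\kappa}(\la-\zeta_i).\]
Since $\pi_\kappa(0)$ is invertible, $\CC[\zeta^{-1}][w_\kappa]$ is a product of two rings, with
$w_\kappa^{j+1}=0$ in the first and $\pi_\kappa(w_\kappa)=0$ in the second. Let $\theta_\kappa$ be $0$
in the first and $w_\kappa^{-1}$ in the second; this is the Drazin inverse of $w_\kappa$. It has
scalar diagonal, equal to $\zeta_i^{-1}$ if $n_i=m_\kappa$ and to $0$ otherwise. This completes the
inductive step.

Fix $u\in L_k$. We work in the ring of all families $\N^r\to\Lambda[\zeta^{-1}]$. For
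$0\le\kappa\le d$, let $\CR_\kappa$ be the subring generated by the images under $\rho$ of the
recurrent families, together with the constants $\theta_1,\dots,\theta_\kappa$. Let $\CR_\kappa^+$
be its ideal generated by the images of the recurrent families in $F_+$. Let $\CN_\kappa$ be the
additive group of families $\N^r\to\overline M$ generated by all
\begin{equation}\label{family}
H_0\,u(H_1,\dots,H_\ell),\qquad H_0\in\CR_\kappa,\quad H_1,\dots,H_\ell\in\CR_\kappa^+ .
\end{equation}
This makes sense because \eqref{family} has values in $M[\zeta^{-1}]$, by Lemma~\ref{scale}.
Each member of $\CN_0$ is the image of a recurrent family in the T-ideal generated by $u$.
We shall put $(p^\alpha\rho(u))$ into $\CN_d$, and then descend to $\CN_0$.

\subsection{First stage: realizing the scalars}

\begin{lem}\label{stage1}
The family $(p^\alpha\rho(u))$ belongs to $\CN_d$.
\end{lem}

\begin{proof}
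Let $m=m_\kappa$. The algebra $Z_m$ has finitely many generators, each of the form $\det(a(Y))^m$ or $f(Y)$
with $a,f\in F$. Let $\widetilde Z_m$ be the polynomial ring on these generators. Write
$z_\kappa=\sum q_m(y_1,y_2,\dots)$. Define a $C$-linear map
$\Gamma_\kappa\colon\widetilde Z_m\to F$ by sending the monomial with exponent vector $\gamma$ to
\[f^\gamma\sum q_m(a^\gamma y_1,\dots,a^\gamma y_{m^2},y_{m^2+1},\dots).\]
Here $f^\gamma$ and $a^\gamma$ are the products, in a fixed order, of the corresponding powers of the
elements $f$ and $a$. By \eqref{det}, $\Gamma_\kappa(b)(Y)=b\,z_\kappa(Y)$. The displayed family is
recurrent in $\gamma$. So for each representation $\beta$, the map $\beta\Gamma_\kappa$ vanishes on a cofinite
ideal of $\widetilde Z_m\otimes C_\beta$. We regard $\Gamma_\kappa$ as a map on
$\widetilde Z=\prod\widetilde Z_m$, via the projection.

Write each $p_s$ in the form \eqref{gen}, and lift its data $a$ and $\psi$ to $\widetilde Z$ and
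$\widetilde Z\otimes\widetilde Z$. Taking monomials in these lifts, we obtain data $a^\alpha$ and
$\psi^\alpha=\sum b\otimes\hat b$ for $p^\alpha$. For $v\in\{1,x_1,\dots,x_\ell\}$, the families
\begin{equation}\label{rec}
\alpha\mapsto\Gamma_\kappa(a^\alpha),\qquad
\alpha\mapsto\sum\Gamma_\kappa(b)\,v\,\Gamma_{\kappa'}(\hat b)
\end{equation}
are recurrent. Indeed, after applying $\beta$, they depend linearly on the images of $a^\alpha$ and
$\psi^\alpha$ in commutative algebras which are finite over $C_\beta$.

For $b\in\widetilde Z$, both $b^L=\sum_\kappa\theta_\kappa\,\rho\Gamma_\kappa(b)$ and
$b^R=\sum_\kappa\rho\Gamma_\kappa(b)\,\theta_\kappa$ have scalar diagonal $(b_0,\dots,b_j)$. Put
\[H_0=(a^\alpha)^L,\qquad H_h=X_h+\sum b^L[X_h,\hat b^R].\]
Expanding the commutators expresses these through the $\theta_\kappa$, the $X_h$ and the finitely many
families \eqref{rec}. So $H_0\in\CR_d$ and $H_h\in\CR_d^+$. By Lemma~\ref{scale},
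$H_0\,u(H)=p^\alpha\rho(u)$.
\end{proof}

\subsection{Second stage: choosing the denominators}

The diagonal of $w_\kappa$ is $(b_0,\dots,b_j)$ for some $b\in Z$. Let $\Sigma_\kappa\subseteq P$ be the
ring generated by the rings $\Sigma(b)$ belonging to $w_1,\dots,w_\kappa$. It is finitely generated over $\Z$.

\begin{lem}\label{stage2}
$\CN_{\kappa-1}$ is a $\Sigma_\kappa$-module.
\end{lem}

\begin{proof}
Let $w$ be one of $w_1,\dots,w_\kappa$, with diagonal $(b_0,\dots,b_j)$. Then $w\in\CR_{\kappa-1}$.
Replacing $H_0$ by $wH_0$ multiplies \eqref{family} by $b_0$. Next, apply Lemma~\ref{scale} to
$g=(H_1,\dots,H_\ell)$, with polynomials $b^\nu,\hat b^\nu$ in $w$ such that
$\sum b^\nu\otimes\hat b^\nu=\varphi_t(1\otimes w-w\otimes1)$. The new arguments still lie in
$\CR^+_{\kappa-1}$, and \eqref{family} is multiplied by $\prod_i\varphi_t(b_i-b_{i-1})$.
\end{proof}

Let $\overline\Sigma_\kappa$ be the image of $\Sigma_\kappa$ in $\overline\CC=\CC/\Ann(M/W)$, and put
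\[A_\kappa=\overline\Sigma_\kappa[\zeta_i:n_i=m_\kappa]\subseteq\overline\CC.\]
This ring is finite over $\overline\Sigma_\kappa$, and the $\zeta_i$ are non-zero-divisors in it.

Starting from $c_0=1$, we choose elements $c_\kappa\in c_{\kappa-1}\Sigma_\kappa$, not nilpotent in
$\overline\CC$, such that
\begin{equation}\label{unit}
\zeta_i\text{ is invertible in }A_\kappa[c_\kappa^{-1}]\quad\text{whenever }n_i=m_\kappa .
\end{equation}
To do so, take a minimal prime $\fp$ of $\overline\Sigma_\kappa$ which does not contain $c_{\kappa-1}$.
The ring $(A_\kappa)_\fp$ is Artinian, so the non-zero-divisors $\zeta_i$ are invertible in it. They are then
already invertible after inverting one element outside $\fp$. Let $c_\kappa$ be $c_{\kappa-1}$ times a lift of
that element. The $c_\kappa$ do not depend on $u$.

\subsection{Third stage: removing the inverses}

\begin{lem}\label{stage3}
If $v\in\CN_\kappa$ and $\kappa\ge1$, then $c_\kappa^ev\in\CN_{\kappa-1}$ for some $e$.
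\end{lem}

\begin{proof}
We may assume that $v$ has the form \eqref{family}. Write each $H_h$ as a noncommutative polynomial in
$\theta_\kappa$ with coefficients in $\CR_{\kappa-1}$. For $h\ge1$, do this so that every term has a coefficient in
$\CR^+_{\kappa-1}$.

For $\mu\in\Z$, let $w^{(\mu)}\in\CC[\zeta^{-1}][w_\kappa]$ be $0$ in the factor where $w_\kappa$ is nilpotent, and
$w_\kappa^\mu$ in the factor where it is invertible. Let $v_\mu$ be obtained from $v$ by replacing $\theta_\kappa$
by $w^{(\mu)}$ in all the $H_h$. Since $w^{(-1)}=\theta_\kappa$, and $w^{(\mu)}=w_\kappa^\mu$ for $\mu>j$, we have
\[v_{-1}=v,\qquad v_\mu\in\CN_{\kappa-1}\quad\text{for }\mu>j .\]

Let $S$ be the shift in $\mu$. The sequence $(w^{(\mu)})$ is killed by $\pi_\kappa(S)$. So its shifts in both
directions span a finite module over the Noetherian ring $\Z[\zeta_i^{\pm1}:n_i=m_\kappa]$. This property holds
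for constant sequences and passes to sums and products. Hence it holds for $(v_\mu)$.

Now pass to $\overline M[c_\kappa^{-1}]$. By \eqref{unit}, the shifts of $(v_\mu)$ span a finite module over
$A_\kappa[c_\kappa^{-1}]$, hence over $\overline\Sigma_\kappa[c_\kappa^{-1}]$. On this module $S^{-1}$ is integral over
$\overline\Sigma_\kappa[c_\kappa^{-1}]$, so it is a polynomial in $S$. The same is then true of $S^{-j-2}$. Evaluating at
$\mu=j+1$ expresses $v_{-1}$ as a linear combination of finitely many $v_\mu$ with $\mu>j$, with coefficients in
$\overline\Sigma_\kappa[c_\kappa^{-1}]$.

The module $\overline M$ is Noetherian over $\CC[\zeta^{-1}]$, so one power of $c_\kappa$ kills the kernel of
$\overline M\to\overline M[c_\kappa^{-1}]$. Clearing denominators, we get an equality of families in $\overline M$,
\[c_\kappa^ev=\sum_{\mu>j}s_\mu v_\mu,\qquad s_\mu\in\Sigma_\kappa .\]
The right side lies in $\CN_{\kappa-1}$ by Lemma~\ref{stage2}.
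\end{proof}

\subsection{Conclusion of the proof of the Generic Absorption Theorem}

Take $c=c_d$. By Lemmas~\ref{stage1} and~\ref{stage3}, there is a product $c'$ of powers of the $c_\kappa$ such that
$(c'p^\alpha\rho(u))\in\CN_0$. Since $M/W\subseteq\overline M$, this gives a recurrent family $(f_\alpha)$ in the T-ideal
generated by $u$, with $c'p^\alpha\rho(u)\equiv\rho(f_\alpha)\pmod W$. Finally, $c'$ divides some $c^e$ in $P$, and
multiplication by $c^e/c'$ is effected by a $C$-linear combination of shifts of $(f_\alpha)$. \hfill$\square$

\section{Removing the denominators}\label{degenerate}

\subsection{Degenerate blocks}

The primes excluded in Theorem~\ref{genthm} are those at which a diagonal block becomes reducible. They are
accounted for by smaller types.

\begin{lem}\label{boundary}
For all $i$ and $e$, we have $\rho(L_k)\subseteq\fd_i^eM$ for large $k$.
\end{lem}

\begin{proof}
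Since $M$ is a direct summand of $\Lambda$, it suffices to show that $L_k$ maps to $0$ in $\Lambda/\fd_i^e\Lambda$.
By primary decomposition, this algebra embeds in a finite product of algebras
$B=(\Lambda/\fd_i^e\Lambda)\otimes_\CC D$, where $D$ is an Artinian local $\CC$-algebra whose maximal ideal lies over
a prime $\fp\supseteq\fd_i$. After a faithfully flat extension \cite[$0_{\rm III}$, 10.3.1]{EGA}, we may assume that the
residue field $K$ of $D$ is algebraically closed. Fix one such $B$.

For $0\le a\le j$, the algebra $B_a=e_aBe_a$ is spanned over $D$ by the image of $F$ and satisfies $S_{2n_a}$. So its
simple quotients are algebras $\M_m(K)$ with $m\le n_a$. There are two cases.

\emph{Case 1: $\fd_a\not\subseteq\fp$.} Some value of $q_{n_a}$ is an invertible scalar in $B_a$, so every simple
quotient has $m=n_a$. Lifting matrix units gives $B_a\cong\M_{n_a}(D_a)$ for some $C$-algebra $D_a$. This algebra is
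commutative, because for $n=n_a$ and $y,y'\in D_a$,
\[0=S_{2n}(ye_{11},y'e_{11},e_{12},e_{22},\dots,e_{n-1,n},e_{nn})=[y,y']e_{1n}.\]

\emph{Case 2: $\fd_a\subseteq\fp$.} By multilinearity $q_{n_a}$ vanishes on every simple quotient, so always $m<n_a$.
Lifting matrix units gives a unital homomorphism $\prod\M_m(D)\to B_a$ which is onto modulo the radical.

Together these give a homomorphism $\iota$ as in Lemma~\ref{paths}. Write the image of $x_h$ in $B$ as
$\iota(s_h)+r_h$, where $e_ar_he_a$ is zero in Case~1 and lies in the radical of $B_a$ in Case~2. Let $\nu$ bound the
nilpotence indices of these radicals. A path with a nonzero contribution passes through the $B_a$ in increasing order.
It has at most one vertex in $B_a$ in Case~1, and at most $\nu$ vertices in Case~2.

So its type has length $\le(j+1)\nu$, and arises from $\tau$ by deleting some entries and replacing some entries by
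smaller ones. The entry $n_i$ does not survive, since $a=i$ falls under Case~2. Hence the type is smaller than $\tau$. By
Lemma~\ref{paths}, $L_k$ maps to $0$ in $B$ for $k\ge(j+1)\nu$.
\end{proof}

\subsection{Conclusion of the proof of the Absorption Theorem}

Call a $\CC$-submodule $W\subseteq M$ \textbf{good} if, for some $k\ge k_0$, assertions (i) and (ii) of
Theorem~\ref{absthm} hold with $N_k\cap W$ in place of $N_k$. They then hold for all larger $k$. The zero submodule is
good, so there is a maximal good submodule $W$. Suppose that $W\ne M$.

Let $W_i$ consist of the elements of $M$ which some power of $\fd_i$ multiplies into $W$. By the Artin--Rees lemma,
$W_i\cap\fd_i^eM\subseteq W$ for some $e$. By Lemma~\ref{boundary}, $N_k\cap W_i=N_k\cap W$ for large $k$. So $W_i$ is good,
and $W_i=W$. Thus no associated prime of $M/W$ contains any $\fd_i$.

Take $k$ witnessing that $W$ is good, and choose $u_1,\dots,u_t\in J_k$ whose images generate the $P$-module $N_k$.
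Apply Theorem~\ref{genthm}, and replace $c$ by a power. We get $c\in P$, not nilpotent on $M/W$, and recurrent families
$(f_{\nu,\alpha})$ in the T-ideal generated by the $u_\nu$, such that
\begin{equation}\label{lift}
c\,p^\alpha\rho(u_\nu)\equiv\rho(f_{\nu,\alpha})\pmod W .
\end{equation}
In particular $f_{\nu,\alpha}\in J_k$. By the Artin--Rees lemma for the $P$-module $M/W$, there is $e$ such that
$\widehat W=W+c^eM$ satisfies
\begin{equation}\label{AR}
N_k\cap\widehat W\subseteq cN_k+W .
\end{equation}
Since $\widehat W\ne W$, it remains to show that $\widehat W$ is good.

(i) Let $y\in N_k\cap\widehat W$. By \eqref{lift} and \eqref{AR}, $y-\rho(f)\in W$ for some $f$ in the T-ideal generated by
the $u_\nu$. Then $y-\rho(f)\in N_k\cap W$. So it suffices to adjoin $u_1,\dots,u_t$ to the T-ideal $\CI_0$ which serves for $W$.

(ii) Given $\beta\colon F\to B$, let $\fq_1$ be the cofinite ideal which serves for $W$. Consider the representation
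\[\beta_1=(\beta,\rho)\colon F\to B\times\Lambda'/\fq_1\Lambda'\]
over $C'$. Choose monic $\chi_s\in C'[\la]$ such that $\chi_s(S_s)$ kills all the functions
$\alpha\mapsto\beta_1(f_{\nu,\alpha})$. The ideal $\fq_2=(\chi_1(p_1),\dots,\chi_r(p_r))$ of $P'$ is cofinite. Applying the
$\chi_s(S_s)$ to \eqref{lift} shows that
\[\fq_2\,cN_k'\subseteq\rho(J_k'\cap\ker\beta_1)+W'.\]
By the Artin--Rees lemma for $M'/W'$, there is $e'$ such that
\[(cN_k'+W')\cap\fq_2^{e'}M'\subseteq\fq_2\,cN_k'+W'.\]
Put $\fq=\fq_1\fq_2^{e'}$, and let $y\in(N_k\cap\widehat W)'\cap\fq M'$. By \eqref{AR} and the last two inclusions,
$y-\rho(f)\in W'$ for some $f\in J_k'\cap\ker\beta_1$. Now $\beta(f)=0$ and $\rho(f)\in N_k'\cap\fq_1M'$. Hence
\[y-\rho(f)\in(N_k\cap W)'\cap\fq_1M'\subseteq\rho(J'_{k_0}\cap\ker\beta),\]
and so $y\in\rho(J'_{k_0}\cap\ker\beta)$.

Thus $\widehat W$ is good, contradicting the maximality of $W$. Therefore $W=M$, which proves Theorem~\ref{absthm}.
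\hfill$\square$

\section{Proof of Theorems~\ref{field} and~\ref{main}}

\subsection{Induction on the type}

Fix a T-ideal $\CI$.

\begin{defn}
A T-ideal $L$ is \textbf{attainable} if for every representation $\beta$ there is a representation $\gamma$ with the following
property. Whenever $u\in F$ and $\gamma(u)\in\langle\gamma(\CI)\rangle$, there is $\hat u\in L$ such that
\[\hat u\equiv u\pmod\CI\qquad\text{and}\qquad\beta(\hat u)\in\langle\beta(\CI\cap L)\rangle .\]
\end{defn}

The ideal $F$ is attainable, with $\gamma=\beta$. Any T-ideal containing an attainable one is attainable.

\begin{prop}\label{induction}
For every finite set $\CS$ of types, $K_\CS=\bigcap_{\sigma\in\CS}K_\sigma$ is attainable.
\end{prop}

\begin{proof}
The empty set gives $F$. Otherwise we use induction on the largest member $\tau$ of $\CS$, and adopt the notation of
\S\ref{absorb}. By induction all the $L_k$ are attainable. For large $k_0$ we have $L:=L_{k_0}\cap K_\tau\subseteq K_\CS$, so it
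suffices to show that $L$ is attainable.

Let $\beta\colon F\to B$ be a representation over a polynomial ring $C'$. Take $k$ and $\fq$ from Theorem~\ref{absthm}. Consider the
representation
\[\beta_1=(\beta,\rho,\rho)\colon F\to(B\times\Lambda'/\fq\Lambda')\times\Lambda\]
over $C'\times P$, where $C'$ acts on the first two factors and $P$ on the third. Let $\gamma$ correspond to $\beta_1$ under the
attainability of $L_k$.

Suppose that $\gamma(u)\in\langle\gamma(\CI)\rangle$. Then $u\equiv u_1\pmod\CI$ for some $u_1\in L_k$ with
$\beta_1(u_1)\in\langle\beta_1(J_k)\rangle$. The last condition says that $\rho(u_1)\in N_k$, and that some $g\in J_k'$ satisfies
\[\beta(u_1-g)=0,\qquad\rho(u_1-g)\in\fq M'.\]
By Theorem~\ref{absthm}(i), $\rho(u_1)=\rho(g_0)$ for some $g_0\in J_{k_0}$. Since $\rho(u_1-g)\in N_k'\cap\fq M'$,
Theorem~\ref{absthm}(ii) gives $g_1\in J'_{k_0}\cap\ker\beta$ with $\rho(g_1)=\rho(u_1-g)$. Put
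\[\hat u=u_1-g_0,\qquad\hat g=g+g_1-g_0 .\]
Both are killed by $\rho$, so $\hat u\in L$ and $\hat g\in(\CI\cap L)'$. Moreover $\hat u\equiv u\pmod\CI$ and
$\beta(\hat u)=\beta(\hat g)$, as required.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

Suppose that $F/\CI$ is a PI-algebra. By Lemma~\ref{start} and Proposition~\ref{induction}, $\CI$ itself is attainable. Taking any
$\beta$, we obtain a representation $\gamma$ such that $\gamma(u)\in\langle\gamma(\CI)\rangle$ implies $u\in\CI$. The algebra
$\langle\gamma(F)\rangle$ is finite over $C_\gamma$, and $\langle\gamma(\CI)\rangle$ is an ideal of it. Hence
\[F/\CI\hookrightarrow\langle\gamma(F)\rangle/\langle\gamma(\CI)\rangle\]
is the required embedding. \hfill$\square$

\subsection{Conclusion of the proof of Theorem~\ref{field}}

Let $C$ be a field, and let $B$ be finite over an affine commutative $C$-algebra $D$. It is well known that $B$ is representable
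(cf.~\cite{An}); we recall the argument. By primary decomposition, $B$ embeds in a finite product of algebras
$B_\fp/\fp^sB_\fp$. Lift a transcendence basis of the residue field of $D_\fp$ to elements $y$ of $D$. Then $D_\fp/\fp^sD_\fp$
contains the field $C(y)$ and is finite dimensional over it. Embed these finitely many fields in one extension field $K$ of $C$, and extend
scalars in each factor. This embeds $B$ in a finite dimensional $K$-algebra, and hence in some $\M_n(K)$. Now apply Theorem~\ref{main}.
\hfill$\square$

\section{Appendix: A further application, to Specht's problem}

The chain condition of \cite{B,BRV} for relatively free affine PI-algebras is an input to the proof in \cite{KRV}. Here it is a
consequence of the Absorption Theorem.

\begin{cor}
Every ascending chain $\CI_1\subseteq\CI_2\subseteq\cdots$ of T-ideals of $F$, with $F/\CI_1$ a PI-algebra, is eventually constant.
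\end{cor}

\begin{proof}
Let $\CI=\bigcup\CI_n$. We show that for each finite set $\CS$ of types, $\CI\subseteq\CI_n+K_\CS$ for large $n$. This is clear if $\CS$ is
empty. Otherwise use induction on $\tau=\max\CS$. Choose $k_0\ge j$ with $L_{k_0}\cap K_\tau\subseteq K_\CS$, and take $k$ from
Theorem~\ref{absthm}. For large $n$, induction gives $\CI\subseteq\CI_n+L_k$, so $\CI=\CI_n+J_k$. For large $n$ we also have
$\CI_0\subseteq\CI_n$, so Theorem~\ref{absthm}(i) gives $J_k\subseteq\CI_n+(L_{k_0}\cap K_\tau)$. This proves the claim. By
Lemma~\ref{start} we may choose $\CS$ with $K_\CS\subseteq\CI_1$, and then $\CI=\CI_n$.
\end{proof}

\end{document}
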